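\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}_h^w}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Resolvent estimates for a non-dissipative Helmholtz equation]{A short proof of the uniform resolvent estimates for a non-dissipative Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of J.~Royer's high frequency resolvent estimate for a Helmholtz equation whose absorption index changes sign. We first use the Hahn--Banach theorem to turn the weak damping assumption into a pointwise inequality for a bounded escape function. Then we take the exponential of this function as a multiplier. A single energy identity gives both the absence of spectrum and the estimate. The proof also allows the positive part of the absorption index to be of long range.
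\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We consider in any dimension $n\geq 1$ the semiclassical Helmholtz equation
\[
(H_h-z)u=f,\qquad H_h=P_h-ihV_2(x),\qquad P_h=-h^2\Delta+V_1(x).
\]
The real potential $V_1$ describes refraction. The real potential $V_2$ describes absorption where it is positive and amplification where it is negative. Both are bounded, and $H_h$ acts on $L^2(\R^n)$ with domain $H^2(\R^n)$. The problem is to invert $H_h-z$ when $h>0$ is small, $\Re z$ is near an energy $E>0$ and $\Im z>0$, with a bound which survives as $\Im z\to0$.

Set $\jx=(1+|x|^2)^{1/2}$. A smooth potential $V$ is of \emph{long range} if for some $\rho>0$
\begin{equation}\label{long}
\forall\alpha\in\N^n,\quad |\partial^\alpha V(x)|\leq c_\alpha\jx^{-\rho-|\alpha|},
\end{equation}
and of \emph{short range} if this holds with $1+\rho$ in place of $\rho$. We always take $V_1$ of long range. Let $p(x,\xi)=|\xi|^2+V_1(x)$ and let $\phi^t$ be its hamiltonian flow on $\R^{2n}$, which is complete. The derivative of a function $a$ along this flow is
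\[
\{p,a\}=2\xi\cdot\nabla_xa-\nabla V_1\cdot\nabla_\xi a .
\]
The trapped set $\Omega_b(E)$ consists of the points $w\in p^{-1}(\{E\})$ whose trajectory $(\phi^t(w))_{t\in\R}$ is bounded, and $E$ is non-trapping if there is no such point. Functions of $x$ are also viewed as functions on $\R^{2n}$.

For $V_2=0$ and $E$ non-trapping, D.~Robert and H.~Tamura \cite{RT} showed that the resolvent is of size $O(h^{-1})$ between weighted spaces (see also \cite{GM}). J.~Royer extended this bound to $V_2\geq0$ when all trapped trajectories meet $\{V_2>0\}$, by a dissipative version of Mourre's theory \cite{R10}. In \cite{R14} he removed the sign condition, under the weak damping assumption
\begin{equation}\label{damp}
\forall w\in\Omega_b(E),\ \exists T>0,\quad\int_0^TV_2(\phi^t(w))\,dt>0 .
\end{equation}

Our aim is a simple proof of the main result of that paper, \cite[Theorem 1.2]{R14} (we use the numbering of the arXiv version). It is contained in the following statement. For $I\subset\R$ we write $\C_{I,+}=\{z\in\C:\Re z\in I,\ \Im z>0\}$.

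\begin{theorem}\label{th-main}
Let $V_2$ be of short range or, more generally, of long range with
\begin{equation}\label{neg}
V_2(x)\geq-C\jx^{-1-\rho}
\end{equation}
for some $C,\rho>0$. Suppose that \eqref{damp} holds at $E>0$, and fix $\delta>\frac12$. One can find a neighborhood $I$ of $E$ and $h_0,c>0$ such that every $z\in\C_{I,+}$ lies in the resolvent set of $H_h$ for $h\in\,]0,h_0]$, with
\[
\big\|\jx^{-\delta}(H_h-z)^{-1}\jx^{-\delta}\big\|_{\mathcal L(L^2)}\leq\frac ch
\qquad\text{and}\qquad
\big\|(H_h-z)^{-1}\big\|_{\mathcal L(L^2)}\leq\frac c{\Im z}.
\]
\end{theorem}

Royer's theorem is the invertibility and the first estimate for $V_2$ of short range. Condition \eqref{neg} appears in \cite[Section 5]{R14}, where an extension beyond short range is expected but not obtained. We also recover the two other resolvent estimates stated in the introduction of \cite{R14} (Corollary 1.3 and Theorem 1.1 there). We do not revisit the applications to the limiting absorption principle and to semiclassical measures.

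\begin{corollary}\label{cor}
If $V_2$ is of short range and $E>0$ is non-trapping, the invertibility and the first estimate of Theorem \ref{th-main} hold for $\Re z\in I$ and $\Im z\neq0$.
\end{corollary}

\begin{theorem}\label{th-beta}
Let $V_2$ be smooth, bounded with all its derivatives, and tend to $0$ at infinity. Suppose that \eqref{damp} holds at $E>0$, and fix $\beta>0$. One can find a neighborhood $I$ of $E$ and $h_0,c>0$ such that $H_h-z$ has an inverse of norm at most $c/h$ on $L^2(\R^n)$ whenever $h\in\,]0,h_0]$, $\Re z\in I$ and $\Im z\geq\beta h$.
\end{theorem}

The only earlier proof of Royer's theorem known to us is the original one. It consists of two contradiction arguments with semiclassical measures, in the manner of N.~Burq \cite{Bu} and Th.~Jecko \cite{Je}. It also needs the dissipative estimate of \cite{R10}, an Isozaki--Kitada parametrix in the incoming region, a study of half-trapped trajectories, and long time bounds on the derivatives of the flow. We use none of these. Apart from basic functional analysis, we only need the composition formula, $L^2$-boundedness and the sharp G{\aa}rding inequality for pseudodifferential operators.

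The idea is as follows. Pairing the equation with $\Op(g)u$, for a positive symbol $g$, produces a quadratic form with symbol $2V_2g-\{p,g\}$. If $g=e^{-2G}$ then
\begin{equation}\label{idea}
2V_2g-\{p,g\}=2g\,\big(V_2+\{p,G\}\big).
\end{equation}
So it is enough to find a bounded $G$, however large, such that $V_2+\{p,G\}\geq c\jx^{-2\delta}$ near the energy $E$. On a compact set, convex duality shows that the only obstruction is an invariant probability measure with $\int V_2\,d\mu\leq0$, and \eqref{damp} rules this out. Outside the compact set we add a large multiple of an explicit function.

Each of these ingredients has a history. The closest analytic argument is that of A.~Vasy and M.~Zworski \cite{VZ}, who proved the self-adjoint non-trapping estimate with a non-negative symbol decreasing along the flow and the sharp G{\aa}rding inequality. S.~Doi \cite{Do} used exponentials of bounded escape functions to absorb lower order terms in Schr\"odinger equations, and J.~Sj\"ostrand \cite{Sj} used such weights to replace a damping term by its time average. Escape functions which may decrease where a non-negative damping is active are found in \cite{R10,BR,Ko}. The duality with invariant measures goes back to D.~Sullivan \cite{Su}, and our function at infinity is a radial multiplier of the type used by C.~Morawetz \cite{Mo} and R.~Lavine \cite{La}. Our contribution is to combine them so that no trajectory has to be followed outside a compact invariant set.

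We write $\|u\|_s=\|\jx^su\|_{L^2(\R^n)}$ and $\|u\|=\|u\|_0$. The inner product is linear in its first argument. For $m,k\in\R$, the class $\Sc^{m,k}$ consists of the smooth functions on $\R^{2n}$ such that
\[
\forall\alpha,\alpha'\in\N^n,\quad|\partial_x^\alpha\partial_\xi^{\alpha'}a(x,\xi)|\leq c_{\alpha,\alpha'}\jx^{m-|\alpha|}\langle\xi\rangle^k,
\]
and $\Op(a)=a^w(x,hD)$ is the Weyl quantization. Thus $p\in\Sc^{0,2}$ and $P_h=\Op(p)$. Decreasing $\rho$ weakens the assumptions and decreasing $\delta$ strengthens the conclusions. We can therefore use the same $\rho$ everywhere and suppose from now on that
\begin{equation}\label{eps}
0<\varepsilon:=2\delta-1<\rho\leq1 .
\end{equation}

In Section \ref{sec-damp} we give a pointwise form of assumption \eqref{damp}. The function $G$ is built in Section \ref{sec-escape}, and the resolvent estimates are proved in Section \ref{sec-res}.

\section{The weak damping assumption and invariant measures}\label{sec-damp}

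In this section and the next one, $V_2$ can be any real continuous function on $\R^n$ which satisfies \eqref{damp}. We begin with its mean value for an invariant measure. The covering argument below is also the first step in the proof of \cite[Proposition 2.3]{R14}.

\begin{lemma}\label{lem-mean}
Let $\mu$ be a probability measure, invariant under the flow, whose support $X$ is a compact subset of $p^{-1}(\{E\})$. Then $\int V_2\,d\mu>0$.
\end{lemma}

\begin{proof}
Being compact and invariant, $X$ is contained in $\Omega_b(E)$. By \eqref{damp} it is covered by the open sets $\{w:\int_0^TV_2(\phi^s(w))\,ds>\gamma T\}$, where $T,\gamma>0$. A finite subcover gives $\gamma>0$ and a finite set $\mathcal T\subset\,]0,+\infty[$ such that
\[
\forall w\in X,\ \exists T\in\mathcal T,\quad\int_0^T(V_2-\gamma)(\phi^s(w))\,ds\geq0 .
\]
Apply this to $w$, then to $\phi^T(w)\in X$, and so on. Any interval $[0,t]$ is cut into finitely many intervals on which the integral is non-negative, and a last one of length at most $\max\mathcal T$. Hence
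\[
\forall w\in X,\ \forall t\geq0,\quad\int_0^t(V_2-\gamma)(\phi^s(w))\,ds\geq-(\max\mathcal T)\sup_X|V_2-\gamma| .
\]
By invariance, the integral of the left-hand side against $\mu$ is $t\int(V_2-\gamma)\,d\mu$. Letting $t\to+\infty$ we get $\int V_2\,d\mu\geq\gamma$.
\end{proof}

\begin{proposition}\label{prop-local}
For every compact set $K\subset p^{-1}(\{E\})$ there is $G_0\in C_0^\infty(\R^{2n},\R)$ such that $V_2+\{p,G_0\}>0$ on $K$.
\end{proposition}

\begin{proof}
Suppose not. Then, in the Banach space $C(K,\R)$, the affine subspace
\[
\mathcal A=\big\{(V_2+\{p,a\})|_K : a\in C_0^\infty(\R^{2n},\R)\big\}
\]
does not meet the open convex cone $\mathcal C$ of strictly positive functions. The Hahn--Banach theorem gives a continuous linear form $\ell\neq0$ with $\sup_{\mathcal A}\ell\leq\inf_{\mathcal C}\ell$. This infimum is finite and $\mathcal C$ is a cone, so it equals $0$. Thus $\ell$ is a positive form and, by the Riesz representation theorem, a positive multiple of a probability measure $\mu$ on $K$. We view $\mu$ as a measure on $\R^{2n}$. It satisfies
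\[
\forall a\in C_0^\infty(\R^{2n},\R),\quad\int V_2\,d\mu+\int\{p,a\}\,d\mu\leq0 .
\]
Replacing $a$ by its real multiples, we find that $\int V_2\,d\mu\leq0$ and that $\int\{p,a\}\,d\mu=0$ for all $a$. Since $a\circ\phi^t$ is again smooth and compactly supported,
\[
\frac d{dt}\int a\circ\phi^t\,d\mu=\int\{p,a\circ\phi^t\}\,d\mu=0 .
\]
So $\mu$ is invariant, and this contradicts Lemma \ref{lem-mean}.
\end{proof}

\section{Construction of a bounded escape function}\label{sec-escape}

We now extend the inequality of Proposition \ref{prop-local} up to infinity.

\begin{proposition}\label{prop-escape}
Assume moreover that $V_2\geq-C\jx^{-2\delta}$ for some $C>0$. There are a real symbol $G\in\Sc^{0,0}$ vanishing for large $|\xi|$, an open interval $J\ni E$ and $c_0,C_0>0$ such that
\begin{equation}\label{escape}
V_2+\{p,G\}\geq
\begin{cases}
c_0\jx^{-2\delta}&\text{on }p^{-1}(J),\\
-C_0\jx^{-2\delta}&\text{on }\R^{2n}.
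\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Write $r=|x|$ and $\xi_r=x\cdot\xi/r$. By \eqref{long} and \eqref{eps} we can fix $R\geq1$ such that
\[
r\geq R\quad\Longrightarrow\quad|V_1(x)|\leq\frac E4\quad\text{and}\quad|\nabla V_1(x)|\leq\frac{\varepsilon E}4\,r^{-2\delta}.
\]
Let $\theta\in C_0^\infty(]E/2,2E[,[0,1])$ be equal to $1$ near $E$, and put
\[
G_\infty=\theta(p)\,\psi(r)\,\xi_r,\qquad
\psi(r)=\begin{cases}\exp\big(-(r-R)^{-\varepsilon}\big)&\text{if }r>R,\\0&\text{if }r\leq R.\end{cases}
\]
The function $\psi$ is smooth and non-decreasing, and $\psi^{(j)}(r)=O(r^{-j})$ at infinity for all $j\geq0$. Since $\xi$ is bounded on the support of $\theta(p)$, we have $G_\infty\in\Sc^{0,0}$. For $r>R$,
\[
\{p,G_\infty\}=\theta(p)\psi(r)\left(\frac{2\varepsilon\,\xi_r^2}{(r-R)^{2\delta}}+\frac{2(|\xi|^2-\xi_r^2)}r-\frac{x\cdot\nabla V_1}r\right).
\]
Both $\varepsilon(r-R)^{-2\delta}$ and $r^{-1}$ are at least $\varepsilon r^{-2\delta}$, so the last factor is at least $\varepsilon r^{-2\delta}(2|\xi|^2-E/4)$. Moreover $|\xi|^2\geq E/4$ when $r>R$ and $\theta(p)\neq0$. Therefore, on all of $\R^{2n}$,
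\begin{equation}\label{infty}
\{p,G_\infty\}\geq\frac{\varepsilon E}4\,\theta(p)\,\psi(r)\,\jx^{-2\delta}\geq0 .
\end{equation}

\noindent{\bf 2.} For $\eta\geq0$ consider the compact set $K_\eta=\{|p-E|\leq\eta,\ r\leq R+\eta\}$. Let $G_0$ be given by Proposition \ref{prop-local} for $K_0$. The sets $K_\eta$ decrease to $K_0$, so there are $\eta,c_0>0$ such that $V_2+\{p,G_0\}\geq c_0$ on $K_\eta$ and $\theta=1$ on $J=\,]E-\eta,E+\eta[$. As $G_0$ has compact support, there is also $C_0>0$ such that $V_2+\{p,G_0\}\geq-C_0\jx^{-2\delta}$ on $\R^{2n}$. Define $M>0$ and $G$ by
\[
M\,\frac{\varepsilon E}4\,\psi(R+\eta)=C_0+c_0,\qquad G=G_0+MG_\infty .
\]
Since $\{p,G_\infty\}\geq0$, the second inequality of \eqref{escape} holds everywhere and the first one holds on $K_\eta$. On $p^{-1}(J)\setminus K_\eta$ we have $r>R+\eta$, so \eqref{infty} gives $M\{p,G_\infty\}\geq(C_0+c_0)\jx^{-2\delta}$. The first inequality holds there too.
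\end{proof}

\section{Uniform resolvent estimates}\label{sec-res}

We use three standard properties of the Weyl quantization. They are stated on the Schwartz space, and are uniform for $h\in\,]0,1]$ and for symbols in bounded subsets of their classes.
\begin{itemize}
\item[(C1)] \emph{Composition.} If $a\in\Sc^{m,k}$ and $b\in\Sc^{m',k'}$, then
\begin{align*}
\Op(a)\Op(b)&=\Op(ab)+h\Op(r_1),\\
\tfrac ih\big[\Op(a),\Op(b)\big]&=\Op(\{a,b\})+h\Op(r_2),
\end{align*}
with $r_j$ bounded in $\Sc^{m+m'-j,k+k'}$.
\item[(C2)] \emph{Boundedness.} If $a\in\Sc^{m,0}$ and $s\in\R$, then $\|\Op(a)u\|_{s-m}\leq C\|u\|_s$.
\item[(C3)] \emph{Sharp G{\aa}rding inequality.} If $a\in\Sc^{m,0}$ and $a\geq0$, then
\[
\langle\Op(a)u,u\rangle\geq-Ch\|u\|_{(m-1)/2}^2 .
\]
\end{itemize}
These are Theorems 18.5.4, 18.6.3 and 18.6.7 of \cite{Ho}, applied to the symbols $a(x,h\xi)$ and to the metric $\jx^{-2}dx^2+h^2d\xi^2$. This metric is slowly varying and temperate uniformly in $h$, and its Planck function is $h\jx^{-1}$. The last two theorems give (C2) for $m=s=0$ and (C3) for $m=1$. The other cases follow from (C1) after multiplying on each side by a power of $\jx$.

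Theorem \ref{th-main} is a consequence of the following a priori estimate.

\begin{proposition}\label{prop-apriori}
Under the assumptions of Theorem \ref{th-main}, there are an interval $I$ with $E$ in its interior and $h_0,C>0$ such that
\begin{equation}\label{apriori}
\Im z\,\|u\|^2+h\|u\|_{-\delta}^2\leq C\,\|(H_h-z)u\|_s\,\|u\|_{-s}
\end{equation}
for $h\in\,]0,h_0]$, $\Re z\in I$, $\Im z\geq0$, $u\in H^2(\R^n)$ and $s\in\{0,\delta\}$.
\end{proposition}

\begin{proof}
Put $f=(H_h-z)u$. We take $u$ in the Schwartz space until the last step. The constants $C$ do not depend on $h$, $z$ or $u$.

\smallskip
\noindent{\bf 1.} Let $G$, $J$, $c_0$, $C_0$ be given by Proposition \ref{prop-escape}, which applies by \eqref{neg} and \eqref{eps}. Set
\[
g=e^{-2G},\qquad g_0=\inf g>0,\qquad B=\Op(g).
\]
The symbol $g$ is real and belongs to $\Sc^{0,0}$. So $B$ is self-adjoint on $L^2(\R^n)$, and uniformly bounded for each of the weighted norms. By (C3) applied to $g-g_0$, we have $B\geq g_0/2$ for small $h$. Since $P_h$ and $V_2$ are symmetric,
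\begin{equation}\label{energy}
-2\Im\langle f,Bu\rangle=2\Im z\,\langle Bu,u\rangle+h\langle Qu,u\rangle,
\end{equation}
where
\[
Q=V_2B+BV_2-\frac ih[P_h,B].
\]
We have $V_2\in\Sc^{-\rho,0}$, $g-1\in\Sc^{0,-2}$ and $[P_h,B]=[\Op(p),\Op(g-1)]$. Hence (C1), \eqref{idea} and \eqref{eps} give $Q=\Op(q)+h\Op(r_h)$, where
\[
q=2g\,\big(V_2+\{p,G\}\big)\in\Sc^{-\rho,0}\subset\Sc^{1-2\delta,0}
\]
and $r_h$ is bounded in $\Sc^{-1-\rho,0}\subset\Sc^{-2\delta,0}$.

\smallskip
\noindent{\bf 2.} Choose a compact interval $I\subset J$ with $E$ in its interior, and $\chi\in C_0^\infty(J,[0,1])$ equal to $1$ near $I$. The symbol
\[
\omega=(1-\chi(p))\jx^{-2\delta}\in\Sc^{-2\delta,0}
\]
is non-negative, and equals $\jx^{-2\delta}$ outside $p^{-1}(J)$. With $c_1=2g_0c_0$ and $N=c_1+2C_0\sup g$, it follows from \eqref{escape} that
\[
q+N\omega-c_1\jx^{-2\delta}\geq0\quad\text{on }\R^{2n}.
\]
We apply (C3) to this symbol, with $m=1-2\delta$, and (C2) to $r_h$. This yields
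\begin{equation}\label{garding}
\langle Qu,u\rangle\geq(c_1-Ch)\|u\|_{-\delta}^2-N\langle\Op(\omega)u,u\rangle .
\end{equation}

\noindent{\bf 3.} For $\Re z\in I$ we have $|p-z|\geq|p-\Re z|\geq C^{-1}\langle\xi\rangle^2$ on the support of $\omega$. So $b_z=\omega/(p-z)$ is bounded in $\Sc^{-2\delta,-2}$, uniformly in $z$. Applying (C1) to $\Op(b_z)P_h$ and to $\Op(b_z)V_2$, we obtain
\[
\Op(b_z)f=\Op(\omega)u+h\Op(r_{h,z})u,
\]
with $r_{h,z}$ bounded in $\Sc^{-2\delta,0}$. By (C2),
\begin{equation}\label{elliptic}
|\langle\Op(\omega)u,u\rangle|\leq C\|f\|_{-\delta}\|u\|_{-\delta}+Ch\|u\|_{-\delta}^2 .
\end{equation}

\noindent{\bf 4.} Insert \eqref{garding}, \eqref{elliptic} and $B\geq g_0/2$ in \eqref{energy}. For $h$ small the terms $Ch^2\|u\|_{-\delta}^2$ are absorbed, and we get
\[
\Im z\,\|u\|^2+h\|u\|_{-\delta}^2\leq C|\langle f,Bu\rangle|+Ch\|f\|_{-\delta}\|u\|_{-\delta}.
\]
Both sides are continuous for the $H^2$ norm of $u$, so this holds for all $u\in H^2(\R^n)$ by density. Finally, for $s\in\{0,\delta\}$ we have $\|Bu\|_{-s}\leq C\|u\|_{-s}$, so the right-hand side is at most $C\|f\|_s\|u\|_{-s}$.
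\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Fix $h\in\,]0,h_0]$ and let $\mathcal U$ be the intersection of $\C_{I,+}$ with the resolvent set of $H_h$. It is open in $\C_{I,+}$. It is not empty, since $P_h$ is self-adjoint and a Neumann series inverts $H_h-z$ when $\Im z>h\|V_2\|_{L^\infty}$. For $z\in\mathcal U$, inequality \eqref{apriori} with $s=0$ gives
\[
\|(H_h-z)^{-1}\|_{\mathcal L(L^2)}\leq\frac C{\Im z},
\]
so $z$ is at distance at least $\Im z/C$ from the spectrum. Hence $\mathcal U$ is also closed in the connected set $\C_{I,+}$, and $\mathcal U=\C_{I,+}$. This proves the invertibility and the second estimate.

Now let $v\in L^2(\R^n)$ and $u=(H_h-z)^{-1}\jx^{-\delta}v\in H^2(\R^n)$. Inequality \eqref{apriori} with $s=\delta$ gives $h\|u\|_{-\delta}\leq C\|v\|$, which is the first estimate.
\end{proof}

The main theorem is proved. We finish with the two additional statements.

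\begin{proof}[Proof of Corollary \ref{cor}]
Since $\Omega_b(E)$ is empty, both $V_2$ and $-V_2$ satisfy the assumptions of Theorem \ref{th-main}. For $\Im z<0$, use that theorem for $P_h+ihV_2=H_h^*$ at the point $\bar z$ and take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-beta}]
The function $V_2+\beta/2$ satisfies \eqref{damp} and is non-negative outside a compact set. Apply Proposition \ref{prop-escape} to it, with any $\delta$ as in \eqref{eps}. For $W=V_2+\beta$ we get $W+\{p,G\}\geq\beta/2$ on $p^{-1}(J)$ and $W+\{p,G\}\geq-C_0$ on $\R^{2n}$. This is \eqref{escape} for $W$, with $\jx$ replaced by $1$.

Make the same replacement in the definitions of $\Sc^{m,k}$ and $\|\cdot\|_s$. Properties (C1)--(C3) still hold, by the same theorems for the metric $dx^2+h^2d\xi^2$, and now $W\in\Sc^{m,0}$ for every $m$. So the proof of Proposition \ref{prop-apriori} applies word for word to the operator $P_h-ihW$ and the spectral parameter $z-i\beta h$. Their difference is $H_h-z$, so for small $h$
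\[
h\|u\|\leq C\|(H_h-z)u\|\qquad\text{if }u\in H^2(\R^n),\ \Re z\in I,\ \Im z\geq\beta h .
\]
This region of $\C$ is connected, and invertibility follows as in the proof of Theorem \ref{th-main}.
\end{proof}

\end{document}
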